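\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\title[Volume and width product of three-manifolds]{Volume and width product of three-manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed three-manifold of nonnegative Ricci curvature and unit diameter is shown to have volume at least $c_\alpha(\UW_1\cdot\UW_2)^\alpha$ for every $\alpha>(1+\sqrt2)/2$, and this threshold is optimal. We also construct a complete metric of positive Ricci curvature on $\R^3$ with uniformly linear volume growth and infinite Urysohn $1$-width, which answers a question of X.~Zhu.
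\end{abstract}

\maketitle

This note determines how small the volume of a three-manifold of nonnegative Ricci curvature can be, compared with the product of its widths. Recall that the Urysohn width $\UW_k(M)$ is the infimum of the numbers $w$ such that $M$ maps continuously to a $k$-dimensional polyhedron with fibers of diameter at most $w$.

\begin{theorem}\label{th:sharp}
For every $\alpha>\frac{1+\sqrt2}{2}$ there is a constant $c_\alpha>0$ such that every closed Riemannian $3$-manifold $M$ with $\Ric\geq0$ and diameter $1$ satisfies
$$
\vol M\geq c_\alpha\,\big(\UW_1(M)\cdot\UW_2(M)\big)^{\alpha}.
$$
For $\alpha<\frac{1+\sqrt2}{2}$ there is no such constant, even for metrics of positive Ricci curvature on $S^3$.
\end{theorem}

Under nonnegative sectional curvature the volume is comparable to the product of all the widths, as conjectured by Gromov and proved by Perelman \cite{Per95}. In the setting of Theorem \ref{th:sharp}, Zhu \cite{Zhu26} recently proved that $\vol M\leq C\,\UW_1\cdot\UW_2$, and gave examples where the reverse inequality fails by a factor $|\log\vol M|^{1/4}$. The exponent $\alpha=2$ follows from Guth's theorem \cite{Gut17} and volume comparison. We do not decide what happens at the critical exponent itself.

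Zhu also asks whether a complete $n$-manifold with $\Ric\geq0$, all of whose balls of radius $R\geq1$ have volume at most $CR^k$, must have finite $k$-width \cite[Question 1.3(b)]{Zhu26}. The answer is yes for $k=n-1$, and an example of Sormani \cite{Sor98} shows that it is no for $n\geq4$ and $1\leq k\leq n-2$. The construction behind the second half of Theorem \ref{th:sharp} settles the case $n=3$, $k=1$, which is left open in \cite[Remark 1.11]{Zhu26}.

\begin{theorem}\label{th:open}
There is a complete metric of positive Ricci curvature on $\R^3$ such that $\UW_1=\infty$ and $\vol B(x,R)\leq CR$ for all $x$ and all $R>0$.
\end{theorem}

Until we come to the examples, $(M,g)$ is a closed $3$-manifold with $\Ric\geq0$ and diameter $1$. Constants $c,C>0$ are absolute unless otherwise stated. Put $V(x,\rho)=\vol B(x,\rho)$ and consider the geometric mean
$$
v(\rho):=\exp\Big(\frac1{\vol M}\int_M\log V(x,\rho)\,dx\Big).
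$$
The Hausdorff content $\HC_m$ of a set is the infimum of $\sum r_i^m$ over its coverings by balls of radii $r_i$. The inequality of Theorem \ref{th:sharp} rests on the next result, which passes from one large ball to the typical small ball.

\begin{theorem}\label{th:central}
Set $\sigma=\frac1{2\sqrt2}$. For all $a,\eta>0$ there is $c=c(a,\eta)>0$ with the following properties. Let $p\in M$, $0<r\leq1$ and $\rho=r^{1/2+\sigma}$.
\begin{itemize}
\item[(i)] If $\HC_3(B(p,r))\geq ar^3$, then $v(\rho)\geq c\,r^\sigma\rho^{3+\eta}$.
\item[(ii)] If $\HC_2(B(p,r))\geq ar^2$, then $v(\rho)/v(\rho')\geq c\,r^\sigma(\rho/\rho')^2(\rho')^{\eta}$ for all $0<\rho'\leq\rho$.
\end{itemize}
\end{theorem}

To prove it we follow small balls along the heat flow issuing from $p$. The idea of comparing distant small balls through a gradient flow with an $L^2$ bound on the Hessian is due to Colding and Naber \cite{CN12} and to Kapovitch and Wilking \cite{KW11}. Our task is to do this without losing any constant, since the constants end up in the exponent. The entropy of the heat kernel and tensors built from its gradient were recently used for upper bounds on volume in \cite{Ge26,KZ26}.

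\medskip

Let us first derive the inequality of Theorem \ref{th:sharp}. By \cite{LLNR22}, which extends \cite{Gut17}, there is $a_k>0$ such that a compact metric space has $\UW_k\leq r$ as soon as all its balls of radius $r$ have $\HC_{k+1}\leq a_kr^{k+1}$. So for $k=1,2$ some ball of radius $r_k=\UW_k(M)/2$ has $\HC_{k+1}\geq a_kr_k^{k+1}$. Set $\rho_k=r_k^{1/2+\sigma}$, so that $\rho_2\leq\rho_1$. The Bishop--Gromov inequality, applied to an annulus about a point at distance at least $1/2$ from $x$, gives $V(x,\rho_1)\leq C\rho_1\vol M$. Hence by Theorem \ref{th:central}
$$
\vol M=\frac{\vol M}{v(\rho_1)}\cdot\frac{v(\rho_1)}{v(\rho_2)}\cdot v(\rho_2)
\geq c(\eta)\,\frac1{\rho_1}\cdot r_1^\sigma\frac{\rho_1^2}{\rho_2^2}\cdot r_2^\sigma\rho_2^{3+2\eta}
\geq c(\eta)\,(r_1r_2)^{\frac12+2\sigma+2\eta},
$$
where we used $\rho_2\geq r_1r_2$. As $\frac12+2\sigma=\frac{1+\sqrt2}2$, this is the desired bound.

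\medskip

We now prove Theorem \ref{th:central}, and leave the examples for the end. Let $H_s(x,z)$ be the heat kernel of $\partial_s=\Delta$. With $d=d(x,z)$ and $i,j\in\{0,1\}$, we have for all $s>0$ the classical estimates \cite{LY86,SC92,Ham93}
\begin{equation}\label{eq:gauss}
H_s\geq\frac{c\,e^{-d^2/3s}}{V(x,\sqrt s)},\qquad
|\nabla_z^i\partial_s^jH_s|\leq\frac{C\,e^{-d^2/5s}}{s^{i/2+j}\,V(x,\sqrt s)},\qquad
|\nabla_z\log H_s|\leq C\Big(\frac1{\sqrt s}+\frac ds\Big),
\end{equation}
and the Li--Yau inequality $-\Delta\log H_s\leq3/(2s)$.

We use two logarithmic scales $\tau$ and $\lambda$, and always write $t=e^{2\tau}$ and $s=e^{2\lambda}$. Let $\mu=e^{-f}=H_t(p,\cdot)$, viewed also as a probability measure. Denote by $\E$ the integral against $\mu$ and by $\|\cdot\|$ the norm of $L^2(\mu)$. Symmetric tensors are identified with endomorphisms and carry the Hilbert--Schmidt norm. Define
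$$
S=2t\Hess f,\qquad N(\tau)=\E f,\qquad \Theta(\lambda,\tau)=-\int_M\log H_s(x,x)\,d\mu(x).
$$
By (\ref{eq:gauss}) and volume comparison,
\begin{equation}\label{eq:compare}
\Theta(\lambda,\tau)=\E\log V(\cdot,e^\lambda)+O(1),\qquad \Theta(\tau,\tau)=N(\tau)+O(1)=\log V(p,e^\tau)+O(1).
\end{equation}
Moreover $\partial_\lambda\Theta=\E k_\lambda$, where $k_\lambda(x):=-2s\,\partial_s\log H_s(x,x)$ lies in $[0,3]$.

We have $N'=2t\,\E|\nabla f|^2=\E\tr S\in[0,3]$. Bochner's formula gives $\partial_t\E|\nabla f|^2\leq-2\,\E|\Hess f|^2$, as in the entropy formula of \cite{Ni04}. Therefore
\begin{equation}\label{eq:bochner}
\E\big(|S|^2-\tr S\big)\leq-\tfrac12N'',\qquad\text{and so}\qquad\int_I\|S\|^2d\tau\leq3|I|+2
\end{equation}
for every interval $I$.

The dependence of $\Theta$ on $\tau$ is governed by the symmetric tensor
$$
T_\lambda(z):=\frac2{\mu(z)}\int_0^s\!\int_M\frac{\mu(x)}{H_s(x,x)}\,\nabla_zH_u(x,z)\otimes\nabla_zH_{s-u}(x,z)\,dx\,du .
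$$
In Euclidean space with $\mu$ constant, the semigroup property shows that this expression is the identity. Put $\omega(z)=e^{d(p,z)^2/100t}$, and note that $\E\,\omega^8\leq C$.

\begin{lemma}\label{lem:variation}
If $\tau-\lambda$ exceeds an absolute constant, then $|T_\lambda|\leq C\omega$ and
$$
\big|\partial_\tau\Theta-\E\langle g-T_\lambda,S\rangle\big|\leq Ce^{\lambda-\tau}(1+\|S\|).
$$
In particular $|\partial_\tau\Theta|\leq C(1+\|S\|)$.
\end{lemma}

\begin{proof}
When $s/t$ is small, the last estimate in (\ref{eq:gauss}) gives
\begin{equation}\label{eq:ratio}
\mu(x)\leq C\mu(z)\,\omega(z)\,e^{d(x,z)^2/10s}.
\end{equation}
Write $A=H_u(x,\cdot)$ and $B=H_{s-u}(x,\cdot)$. Of these two kernels, bound the one with the larger time using $H_s(x,x)$, and integrate the other in $x$ using (\ref{eq:ratio}). This yields
\begin{equation}\label{eq:kernels}
\int_M\frac{\mu(x)\,|\nabla A|\,|\nabla B|}{H_s(x,x)}\,dx\leq\frac{C\omega\mu}{\sqrt{u(s-u)}},\qquad
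\int_M\frac{\mu(x)\,A\,|\nabla B|}{H_s(x,x)}\,dx\leq\frac{C\omega\mu}{\sqrt{s-u}}
\end{equation}
at every point $z$. The bound on $T_\lambda$ follows.

Now fix $x$ and let $I(u)=\int_MA\,\langle\nabla f,\nabla B\rangle\,dz$. Integrating by parts,
\begin{eqnarray*}
I'(u)&=&\int_M\Delta A\,\langle\nabla f,\nabla B\rangle+\Delta B\,\langle\nabla f,\nabla A\rangle+A\,\Delta B\,\Delta f\\
&=&-\int_M2\Hess f(\nabla A,\nabla B)-\int_MA\,\langle\nabla\Delta f,\nabla B\rangle .
\end{eqnarray*}
With $q(x)=H_s(x,x)$, the limits of $I$ at the endpoints satisfy $I(s)-I(0)=-\langle\nabla f,\nabla q\rangle-q\,\Delta f$ at $x$. On the other hand the heat equation gives $\partial_\tau\Theta=-2t\,\E\langle\nabla f,\nabla\log q\rangle$. Integrate $I'$ in $u$, multiply by $2t\mu(x)/q(x)$ and integrate in $x$. By (\ref{eq:kernels}) we get
$$
\big|\partial_\tau\Theta-\E\langle g-T_\lambda,S\rangle\big|\leq Ct\sqrt s\;\E\big(\omega|\nabla\Delta f|\big).
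$$
Finally $\nabla\Delta f=\nabla\partial_tf+2\Hess f(\nabla f)$ and $\mu\nabla\partial_tf=-\nabla\partial_t\mu+\partial_t\mu\,\nabla\log\mu$. So (\ref{eq:gauss}) and the Cauchy--Schwarz inequality bound the last expectation by $Ct^{-3/2}(1+\|S\|)$.
\end{proof}

A first consequence is that the base point is forgotten at $\tau=0$:
\begin{equation}\label{eq:forget}
\Theta(\lambda,0)=\log v(e^\lambda)+O\big(\log(2+|\lambda|)\big)\qquad\text{for }\lambda\leq0.
\end{equation}
Indeed $\log V(\cdot,e^\lambda)$ oscillates by at most $3|\lambda|$, so we may assume that $|\lambda|$ is large. By Lemma \ref{lem:variation} and (\ref{eq:bochner}), $\Theta$ changes by $O(\log|\lambda|)$ between $t=1$ and $t=|\lambda|$. Since $H_1\geq c/\vol M$, at the latter time $\mu$ is within $Ce^{-c|\lambda|}$ of the uniform probability measure in total variation. Now use (\ref{eq:compare}).

\medskip

Next we show that at most scales $T_\lambda$ is nearly an orthogonal projection. Consider the pointed closed $3$-manifolds with $\Ric\geq0$, of any diameter, with volume normalized so that the unit ball has mass $1$. Their closure $\mathcal M$ for the pointed measured Gromov--Hausdorff topology is compact, and we fix a distance on it bounded by $1$. We use three known facts.
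\begin{itemize}
\item[(F1)] At almost every point of a space in $\mathcal M$ the measured tangent space is unique and equal to some $\R^k$ with $k\leq3$ \cite{CC,MN19}. If $\R$ occurs as such a tangent space, then the space is a line, a half-line, a circle or a segment \cite{KL16}.
\item[(F2)] If manifolds $(M_j,x_j)$ converge to $\R^k$ in $\mathcal M$, there are harmonic functions $u_1,\ldots,u_k$ on $B(x_j,4)$ which converge uniformly to the coordinates, with $|\nabla u_i|\leq C$ and $\langle\nabla u_i,\nabla u_l\rangle\to\delta_{il}$ in $L^2$ \cite{CC96,CC}.
\item[(F3)] Along such a sequence the normalized heat kernels converge locally uniformly to the Euclidean one, and locally uniform limits of harmonic functions are harmonic \cite{CC,Din02,AHT18}.
\end{itemize}
Say that $x\in M$ is {\it $\delta$-regular at scale $\rho$} if $(M,\rho^{-2}g,x)$ is within $\delta$ of some $\R^k$ in $\mathcal M$. Given $\tau\leq0$, call $\lambda$ {\it $\delta$-good} if $\lambda\leq\tau-1/\delta$ and the points that are $\delta$-regular at scale $e^\lambda$ have $\mu$-measure at least $1-\delta$. Call it {\it $\delta$-wide} if this still holds when only $k=2,3$ are allowed.

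\begin{lemma}\label{lem:good}
Fix $\delta>0$, and let $\tau\leq0$.
\begin{itemize}
\item[(a)] The $\lambda\in[\tau-\Lambda,\tau]$ that are not $\delta$-good have measure $o(\Lambda)$ as $\Lambda\to\infty$, uniformly in $M$, $p$ and $\tau$.
\item[(b)] If $\HC_2(B(p,e^\tau))\geq ae^{2\tau}$, then some $\lambda\geq\tau-C(a,\delta)$ is $\delta$-wide.
\end{itemize}
\end{lemma}

\begin{proof}
For a point $y$ of a space in $\mathcal M$, let $\beta(y,\lambda)$ be the distance from that space, pointed at $y$ and rescaled by $e^{-\lambda}$, to the set of Euclidean spaces. By \cite{Chr90} there are an absolute $\ell>0$ and nested partitions $\mathcal Q_0,\mathcal Q_1,\ldots$ of $M$, up to null sets, such that each $Q\in\mathcal Q_j$ lies in a ball of radius $e^{\tau-j\ell}$ and of volume at most $C\vol Q$.

Let $\varepsilon>0$. By (F1), each $(X,x)\in\mathcal M$ admits an integer $n\geq1$ such that the mean of $\beta$ over $B(x,1)\times[-n\ell,0]$ is less than $\varepsilon$. For fixed $n$ this condition is open in $\mathcal M$, so we can always take $n\leq n_0(\varepsilon)$. After rescaling, each $Q\in\mathcal Q_j$ thus has a box $Q\times[\tau-(j+n)\ell,\tau-j\ell]$, with $n\leq n_0$, on which $\beta$ has mean at most $C\varepsilon$.

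Take the box of some $Q_0\in\mathcal Q_0$, then the boxes of the cells that make up its bottom, and so on. These boxes partition $Q_0\times(-\infty,\tau]$. Hence the integral of $\beta$ over $Q_0\times[\tau-\Lambda,\tau]$ is at most $C\varepsilon(\Lambda+n_0\ell)\vol Q_0$. As $\sum_{Q_0}\vol Q_0\cdot\sup_{Q_0}\mu\leq C$ by (\ref{eq:gauss}), we obtain
$$
\int_{\tau-\Lambda}^\tau\E\,\beta(\cdot,\lambda)\,d\lambda\leq C\varepsilon(\Lambda+n_0\ell).
$$
If $\lambda\leq\tau-1/\delta$ is not $\delta$-good then $\E\,\beta(\cdot,\lambda)\geq\delta^2$. This proves (a).

If (b) fails, take a sequence of counterexamples, rescale so that $e^\tau=1$, and pass to a limit $X$. Its unit ball cannot be covered by $O(1/\varepsilon)$ balls of radius $\varepsilon$ as $\varepsilon\to0$, because of the bound on $\HC_2$. So by (F1) almost every point of $X$ has tangent space $\R^2$ or $\R^3$. Fix a large ball of $X$. At some small scale $\rho\leq e^{-1/\delta}$, the space $X$ is within $\delta/2$ of $\R^2$ or $\R^3$ at all points of this ball outside a set of arbitrarily small measure. By the Gaussian upper bound on $\mu$, the number $\tau+\log\rho$ is then $\delta$-wide far enough along the sequence, a contradiction.
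\end{proof}

Let $\Pi_\lambda$ be the spectral projection of $T_\lambda$ for the eigenvalues larger than $1/2$. At each point it is an orthogonal projection nearest to $T_\lambda$.

\begin{lemma}\label{lem:proj}
For every $\eta>0$ the following holds for all small enough $\delta>0$. If $\tau\leq0$ and $\lambda$ is $\delta$-good, then
$$
\|T_\lambda-\Pi_\lambda\|+\|k_\lambda-\tr\Pi_\lambda\|\leq\eta\qquad\text{and}\qquad\E\tr\Pi_\lambda\geq1-\eta .
$$
If $\lambda$ is $\delta$-wide, then $\E\tr\Pi_\lambda\geq2-\eta$. If $\lambda$ and $\lambda'\geq\lambda+1/\delta$ are both $\delta$-good, then $\|(g-\Pi_\lambda)\Pi_{\lambda'}\|\leq\eta$.
\end{lemma}

\begin{proof}
We start with a local statement. Fix $\varepsilon>0$, write $\rho=e^\lambda$, and let $x\in B(p,e^\tau/\varepsilon)$ be $\delta$-regular at scale $\rho$, with model $\R^k$. We claim that for $\delta\leq\delta(\varepsilon)$ we have $k\geq1$, and that there are harmonic functions $u_1,\ldots,u_k$ on $B(x,2\rho)$ with $|\nabla u_i|\leq C$ for which
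$$
T_\lambda-\sum_i\nabla u_i\otimes\nabla u_i,\qquad T_\lambda-\Pi_\lambda,\qquad\tr\Pi_\lambda-k,\qquad k_\lambda-k,\qquad(g-\Pi_\lambda)\nabla w
$$
all have mean square at most $\varepsilon$ on $B(x,\rho)$. Here $w$ is any harmonic function on $B(x,\rho/\delta)$ with $|\nabla w|\leq1$.

It is enough to check this along a sequence with $\delta\to0$ and $k$ fixed. Rescale so that $\rho=1$, and normalize the volume. The diameters tend to infinity, so $k\geq1$. Take $\mathbf u=(u_1,\ldots,u_k)$ from (F2), and let $G_u$ be the heat kernel of the limit.

Let $u>0$ and let points $y$ of the manifolds converge to $\bar y\in\R^k$. By (F3), the function $H_u(y,\cdot)-G_u(\bar y,\mathbf u(\cdot))$ tends to $0$ uniformly on $B(x,3)$. Its Laplacian is bounded, by (\ref{eq:gauss}) and because $\mathbf u$ is harmonic with bounded gradient. Integrating by parts against a cutoff, we see that its gradient tends to $0$ in $L^2(B(x,1))$. Also $\mu(y)/\mu(z)\to1$ on bounded sets, by the last estimate in (\ref{eq:gauss}). In the integral defining $T_\lambda$, times near $0$ or $s$ and distant points contribute uniformly little, by (\ref{eq:gauss}), (\ref{eq:ratio}) and (\ref{eq:kernels}). Since the Euclidean value of the integral is the identity, $T_\lambda-\sum\nabla u_i\otimes\nabla u_i\to0$ in $L^1(B(x,1))$, and hence in $L^2$ as it is bounded.

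The $\nabla u_i$ are asymptotically orthonormal, so $T_\lambda-\Pi_\lambda$, $\tr\Pi_\lambda-k$ and $(g-\Pi_\lambda)\nabla u_i$ also tend to $0$ in $L^2$. The functions $s\mapsto H_s(z,z)$ are convex, so their derivatives converge and $k_\lambda\to k$. Finally, along a subsequence $w-w(x)$ converges to a Lipschitz harmonic function on $\R^k$, which is a linear form $L$. Then $w-w(x)-L\circ\mathbf u$ is harmonic and tends to $0$ uniformly on $B(x,3)$, so its gradient tends to $0$ on $B(x,1)$. This proves the claim.

Now cover the $\delta$-regular points of $B(p,e^\tau/\varepsilon)$ by balls of radius $\rho$ centered at such points, with bounded overlap. For small $\delta$ the density $\mu$ varies by a factor at most $2$ on each of the doubled balls. The uncovered set has $\mu$-measure at most $\delta+C\varepsilon$, and there we use $|T_\lambda|\leq C\omega$ and H\"older's inequality. Summing the local estimates proves the first assertion when $\varepsilon$ is small. The second follows in the same way, using only centers with $k\geq2$.

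For the last one, apply the claim at scale $e^{\lambda'}$. On each ball $B'$ of the corresponding cover, $\Pi_{\lambda'}$ is close in mean square to $\sum\nabla u'_i\otimes\nabla u'_i$, where the $u_i'$ are harmonic with bounded gradient on the doubled ball. Since $\rho/\delta\leq e^{\lambda'}$, the claim at scale $\rho$ applies to $w=u_i'/C$ at every point of $B'\cap B(p,e^\tau/\varepsilon)$ that is $\delta$-regular at scale $\rho$. Covering these points as before and summing over $B'$ gives $\|(g-\Pi_\lambda)\Pi_{\lambda'}\|^2\leq C(\varepsilon+\delta)$.
\end{proof}

The value of $\sigma$ comes from a pointwise inequality. Set $\kappa=\frac12-\sigma$. Let $0\leq U\leq g$, let $\Pi$ be an orthogonal projection, and put $Y=S-\frac12g-\frac12\Pi$. Since $|U|^2\leq\tr U$ and $\langle U,\Pi\rangle\geq0$, we have
$$
\sqrt2\,\langle U,\kappa g-S\rangle\leq-\tfrac12|U|^2-\sqrt2\,\langle U,Y\rangle\leq|Y|^2 .
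$$
Expanding $|Y|^2$ gives
\begin{equation}\label{eq:algebra}
-\sqrt2\,\langle U,S-\kappa g\rangle\leq|S|^2-\tr S-\langle\Pi,S-g\rangle+\frac{3-\tr\Pi}4 .
\end{equation}

We can now finish the proof of Theorem \ref{th:central}. Let $D=\log(1/r)$, let $b=0$ in case (i) and $b=\log(\rho/\rho')$ in case (ii), and put $\Lambda=D+b$. Fix $\eta\in(0,1)$ and take $\delta\leq\eta$ as in Lemma \ref{lem:proj}. By volume comparison we may assume that $\Lambda$ is large in terms of $a$, $\eta$ and $\delta$. In case (ii) we may also assume $b\geq1/\delta$, because $v$ is nondecreasing. For $\tau\in[-D,0]$ consider the three scales
$$
\lambda_0(\tau)=\tau-y,\qquad\lambda_1(\tau)=\kappa\tau-(1-\kappa)D-y,\qquad\lambda_2(\tau)=\lambda_1(\tau)-b .
$$
They satisfy $\lambda_2\leq\lambda_1\leq\lambda_0$, $\lambda_1(-D)=\log r-y$ and $\lambda_1(0)=\log\rho-y$. By Lemma \ref{lem:good}(a) and Fubini's theorem, we can choose the shift $y\in[\eta\Lambda,2\eta\Lambda]$ so that all three are $\delta$-good outside a set of $\tau$ of measure at most $\eta^2\Lambda$.

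Write $\Pi_i=\Pi_{\lambda_i}$. Define $\Psi(\tau)=N(\tau)-\Theta(\lambda_0,\tau)$ and
$$
\begin{array}{lll}
\Phi(\tau)=\Theta(\lambda_1,\tau)-3\lambda_1,&\quad U=g-\Pi_1&\quad\text{in case (i)},\\[2pt]
\Phi(\tau)=\Theta(\lambda_1,\tau)-\Theta(\lambda_2,\tau),&\quad U=\Pi_2(g-\Pi_1)\Pi_2&\quad\text{in case (ii)}.
\end{array}
$$
In both cases $0\leq U\leq g$. Suppose that the three scales are $\delta$-good. In case (ii), Lemma \ref{lem:proj} then gives $\|U-(\Pi_2-\Pi_1)\|\leq C\eta$. So by Lemmas \ref{lem:variation} and \ref{lem:proj}
$$
\Phi'=\E\langle U,S-\kappa g\rangle\qquad\text{and}\qquad\Psi'=\E\langle\Pi_0,S-g\rangle
$$
up to errors of size $C\eta(1+\|S\|)$. Integrating (\ref{eq:algebra}) with $\Pi=\Pi_0$ and using (\ref{eq:bochner}), we find
$$
-\sqrt2\,\Phi'\leq-\tfrac12N''-\Psi'+\tfrac12+C\eta(1+\|S\|).
$$
For the remaining $\tau$ the same inequality holds with $C$ in place of $C\eta$, since $|\Phi'|+|\Psi'|\leq C(1+\|S\|)$ and $-\frac12N''\geq-\frac34$. By (\ref{eq:bochner}) and the Cauchy--Schwarz inequality, the error terms have total integral at most $C\eta\Lambda$. Moreover $0\leq N'\leq3$, and $|\Psi|\leq3y+C$ by (\ref{eq:compare}). Thus
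\begin{equation}\label{eq:main}
\Phi(0)\geq\Phi(-D)-\sigma D-C\eta\Lambda .
\end{equation}

In case (i) we have $V(p,r)\geq c\,ar^3$, so $\Phi(-D)\geq-C\eta\Lambda$ by (\ref{eq:compare}).

In case (ii), Lemma \ref{lem:good}(b) provides a $\delta$-wide $\lambda'\geq-D-C(a,\delta)$ for $\tau=-D$. For every $\delta$-good $\lambda\leq\lambda'-1/\delta$, Lemma \ref{lem:proj} gives
$$
\partial_\lambda\Theta(\lambda,-D)\geq\E\tr\Pi_\lambda-\eta\geq\E\tr(\Pi_\lambda\Pi_{\lambda'})-\eta\geq2-C\eta .
$$
Since $\partial_\lambda\Theta\geq0$ everywhere, Lemma \ref{lem:good}(a) yields $\Phi(-D)\geq2b-C\eta\Lambda$.

Insert these bounds in (\ref{eq:main}), remove the shift $y$ at a cost $C\eta\Lambda$, and use (\ref{eq:forget}). We get respectively
$$
\log\frac{v(\rho)}{\rho^3}\geq-\sigma D-C\eta\Lambda\qquad\text{and}\qquad\log\frac{v(\rho)}{v(\rho')}\geq2b-\sigma D-C\eta\Lambda .
$$
Here $\Lambda\leq2\log(1/\rho)$ in the first case and $\Lambda\leq2\log(1/\rho')$ in the second. As $\eta$ is arbitrary, Theorem \ref{th:central} is proved.

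\bigskip

It remains to construct the examples, and the notation of the previous proof is now released. They are tubes whose cross-sections are long thin spheres of slowly varying shape. Slowly varying cross-sections of positive curvature were used in \cite{Sor98,CN13}, and as in \cite{Zhu26} the widths are realized in different regions.

We need a smooth minimum. Choose a smooth even convex function $\psi$ with $\psi(z)=|z|$ for $|z|\geq1/50$, and set
$$
m(a,b)=\frac{a+b}2\Big(1-\psi\Big(\frac{a-b}{a+b}\Big)\Big)\qquad(a,b>0).
$$
This function is concave, nondecreasing and homogeneous of degree one. It lies between $\frac12\min(a,b)$ and $\min(a,b)$, and equals $\min(a,b)$ when one argument is at least $1.05$ times the other. If $a,b$ are functions of one variable and $u=m(a,b)$, then
\begin{equation}\label{eq:min}
\frac{u'}u=\xi\frac{a'}a+(1-\xi)\frac{b'}b,\qquad
\frac{u''}u=\xi\frac{a''}a+(1-\xi)\frac{b''}b-q\Big(\frac{a'}a-\frac{b'}b\Big)^2
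\end{equation}
with $0\leq\xi\leq1$ and $0\leq q\leq C$.

Let $(x,\theta)\in[0,\pi]\times S^1$ be polar coordinates on $S^2$. Fix a smooth $\chi:[0,\pi]\to[0,1]$ equal to $1$ where $\sin x\leq1/2$ and to $0$ on $[\pi/3,2\pi/3]$. In the next lemma $W$ is the length of the cross-section and $h$ its thickness, while $Z$ controls its two tips.

\begin{lemma}\label{lem:tube}
For every $\varepsilon>0$ there is $\delta\in(0,1/4)$ with the following property. Let $Z\leq W$, $h$ and $\nu$ be smooth positive functions on an interval $I$ such that $Z''<0$ and
\begin{itemize}
\item[(a)] $|Z'/Z|,\ |W'/W|,\ |h'/h|\leq\nu$ and $|Z''/Z-W''/W|\leq\nu^2$;
\item[(b)] $\max(Z''/Z,\,W''/W)+h''/h\leq-\varepsilon\nu^2$;
\item[(c)] $W^2\,(\nu^2+|W''/W|+|h''/h|)\leq\delta$;
\item[(d)] $h\leq Z/10$ wherever $Z\neq W$.
\end{itemize}
Put $J=\chi Z+(1-\chi)W$. Then $I\times S^2$ carries a smooth metric $dt^2+J^2dx^2+F^2d\theta^2$ of positive Ricci curvature, where $F(t,x)$ is within a factor $2$ of $\min(Z\sin x,h)$. Wherever $h>2W$ this metric is $dt^2+W^2g_{S^2}$.
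\end{lemma}

\begin{proof}
The base metric $g_B=dt^2+J^2dx^2$ has curvature $K=-J_{tt}/J$. The Ricci tensor of $g_B+F^2d\theta^2$ is $Kg_B-\Hess F/F$ on the base and $-\Delta F/F$ on the fiber, with no cross term. Call $F$ admissible at a point if both are positive there.

Let $\ell(t)=\int_0^\pi J\,dx\leq\pi W$ and $y(t,x)=\ell^{-1}\int_0^xJ$. For a small $\zeta\in(0,1)$ set
$$
F_1=Z\sin x,\qquad F_2=h\,\big(1+\zeta y(1-y)\big),\qquad F=m(F_1,F_2).
$$
For fixed $x$, $y$ is a function of $\log(Z/W)$ with uniformly bounded first and second derivatives. So $y_t=O(\nu)$ and $y_{tt}=O(\nu^2)$ by (a). With $e=J^{-1}\partial_x$ we have $e(F_2)=\zeta h(1-2y)/\ell$, and therefore
\begin{eqnarray*}
\Hess F_2(\partial_t,\partial_t)&=&\partial_t^2F_2\;=\;\big(h''/h+O(\zeta\nu^2)\big)F_2,\\
\Hess F_2(\partial_t,e)&=&\partial_t\big(e(F_2)\big)\;=\;O(\zeta\nu/\ell)\,F_2,\\
\Hess F_2(e,e)&=&e(e(F_2))+(J_t/J)\,\partial_tF_2\;=\;-2\zeta h/\ell^2+O(\nu^2)F_2 .
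\end{eqnarray*}
Note that $J_{tt}/J$ is a convex combination of $Z''/Z$ and $W''/W$. By (a), (b) and (c), the metric defined by $F_2$ satisfies, on unit vectors,
$$
\Ric_{tt}\geq(\varepsilon-C\zeta)\nu^2,\qquad\Ric_{ee},\ \Ric_{\theta\theta}\geq(\zeta-C\delta)/\ell^2,\qquad|\Ric_{te}|\leq C\zeta\nu/\ell .
$$
Choosing $\zeta$ small in terms of $\varepsilon$, and then $\delta$ small in terms of $\zeta$, makes $F_2$ admissible everywhere.

Consider a point where $F_1\leq1.05F_2$. If $h>Z/10$, then $Z=W$ nearby by (d). Otherwise $\sin x<1/2$, and $\chi=1$ nearby. In both cases the metric defined by $F_1$ is locally $dt^2+Z^2g_{S^2}$. This has positive curvature, because $Z''<0$ and $|Z'|\leq W\nu<1/2$. So $F_1$ is admissible wherever it contributes to $F$, and our metric is smooth at $x=0,\pi$.

If $m_1,m_2\geq0$ are the partial derivatives of $m$, homogeneity and concavity give
$$
F=m_1F_1+m_2F_2\qquad\text{and}\qquad\Hess F\leq m_1\Hess F_1+m_2\Hess F_2 .
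$$
Hence $F$ is admissible. Where $h>2W$ we have $Z=W$ and $F=F_1$.
\end{proof}

At an endpoint of $I$ where $h>2W$, we close the tube by extending $W$ concavely until it vanishes with slope $\pm1$. This adds a smooth, positively curved, rotationally symmetric ball of radius $O(W)$. To bound widths from below we use Lebesgue's covering lemma: a space containing a bi-Lipschitz copy of a $(k+1)$-cube of side $R$ has $\UW_k\geq cR$, where $c$ depends only on the distortion. Note that the slice $\{\theta=0\}$ is an isometrically embedded copy of the base, because the projection to the base is $1$-Lipschitz.

\medskip

For Theorem \ref{th:open}, take $I=[t_0,\infty)$, write $L=\log t$, and set
$$
Z=W=\sqrt L,\qquad h=\frac{A\,e^{-1/L}}{\sqrt L},\qquad\nu=\frac1{tL}.
$$
For $L\geq1$ we have
$$
-t^2\Big(\frac{W''}W+\frac{h''}h\Big)=\frac1{L^2}+\frac2{L^3}-\frac1{4L^2}-\Big(\frac1{2L}-\frac1{L^2}\Big)^2\geq\frac1{2L^2}.
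$$
This is (b) with $\varepsilon=1/2$, and the other hypotheses of Lemma \ref{lem:tube} hold when $t_0$ is large, whatever the constant $A$. Choose $A$ so that $h>2W$ at $t_0$, and close the tube there. We obtain a complete metric of positive Ricci curvature on $\R^3$.

The level sets of $t$ have bounded area, since $Wh\leq A$. As $t$ is $1$-Lipschitz, the coarea formula bounds the volume of any ball of radius $R$ by a constant times $R$. On the other hand $W\to\infty$ and $W'\to0$, so the base contains arbitrarily large squares with bounded distortion. Hence $\UW_1=\infty$, and Theorem \ref{th:open} is proved.

\medskip

For the second half of Theorem \ref{th:sharp}, fix $\beta>0$ with $\alpha<1+\beta<\frac{1+\sqrt2}2$, so that $\beta(1+\beta)<1/4$. We work on $(0,\pi/2)$, where $u=\sin^at\,\cos^bt$ satisfies
\begin{equation}\label{eq:trig}
\frac{u''}u=\frac{a(a-1)}{\sin^2t}+\frac{b(b-1)}{\cos^2t}-(a+b)^2 .
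\end{equation}
We will choose a small $\delta_1$, then a large $A$, and then let $w\to0$. Define
$$
W_0=\sqrt w\,\sin^{1/2}t\,\cos^{-\beta}t,\qquad Z_0=m\big(W_0,\ 1.1\sqrt{w\sin t\cos t}\,\big),
$$
$$
W=m(W_0,\delta_1\cos t),\qquad Z=m(Z_0,\delta_1\cos t),\qquad h=A\,w^{1+\beta}\sin^{-\beta}t\,\cos^{1/2}t .
$$
Thus the thickness decreases away from the left end, and the length decreases away from the right end. Let us check the hypotheses of Lemma \ref{lem:tube} for $t_0\leq t<\pi/2$, where $t_0=w/\delta_1^2$.

Clearly $Z\leq W$. The function $W_0$ contributes to $Z_0$ only where $\cos t\geq(1.05\cdot1.1)^{-2}$. There $t<\pi/4$, and so $W_0''<0$ by (\ref{eq:trig}). Hence $Z''<0$ by (\ref{eq:min}). By the same two formulas there is an absolute $C_0$ such that (a) holds with $\nu=C_0/(\sin t\cos t)$, and such that $|W''/W|,|h''/h|\leq\nu^2$.

Put $Q=W_0''/W_0$. The function $u=\sqrt{\sin t\cos t}$ satisfies $u''/u\leq Q$ everywhere. The function $u=\cos t$ does so near $\pi/2$, which for small $w$ is the only place where it contributes to $W$ or $Z$. So $W''/W\leq Q$ and $Z''/Z\leq Q$. Since
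$$
Q+\frac{h''}h\leq-\frac{1/4-\beta(1+\beta)}{\sin^2t\,\cos^2t},
$$
condition (b) holds with some $\varepsilon=\varepsilon(\beta)$. For $t\geq t_0$ we have $W\leq C\delta_1\sin t\cos t$, which gives (c) for small $\delta_1$. At $t_0$ we have $W\leq2w/\delta_1$ and $h\geq A\delta_1^{2\beta}w/2$, so we can fix $A$ such that $h>2W$ there.

From now on constants may depend on $\beta$, $\delta_1$ and $A$. Where $Z\neq W$ we must have $Z_0\neq W_0$, which forces $t\geq c$, and also $Z_0<1.05\,\delta_1\cos t$. Then $Z\geq c\sqrt{w\cos t}$ and $h/Z\leq Cw^{1/2+\beta}$. This gives (d) for small $w$.

Set $R=w^{1/(2+2\beta)}$. As $t\to\pi/2$ we have $W\to0$ and $h/W\to\infty$, so we can choose $t_1>\pi/2-R$ at which $W\leq w$ and $h>2W$. Closing the tube at $t_0$ and $t_1$ gives a metric of positive Ricci curvature on $S^3$. Its diameter is comparable to $1$, and
$$
\vol S^3\leq C\int_{t_0}^{t_1}W_0\,h\,dt+Cw^3\leq Cw^{3/2+\beta}.
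$$
Restrict now to $x\in[\pi/3,2\pi/3]$. For $t\in[t_0,2t_0]$ both $J$ and $F$ are comparable to $w$, so $\UW_2\geq cw$. For $\pi/2-t\in[R,2R]$ the function $J$ is comparable to $R$, so $\UW_1\geq cR$. Since $(wR)^{1+\beta}=w^{3/2+\beta}$, we conclude that
$$
\frac{\vol S^3}{(\UW_1\cdot\UW_2)^\alpha}\leq C\,(wR)^{1+\beta-\alpha}\longrightarrow0
$$
when $\alpha\geq0$, and the case $\alpha<0$ follows. Rescaling to unit diameter completes the proof of Theorem \ref{th:sharp}.

\end{document}
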